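\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cdisk}{\overline{\mathbb{D}}}
\newcommand{\Cbar}{\overline{\mathbb{C}}}
\newcommand{\uc}{\mathbb{S}^1}
\newcommand{\M}{\mathcal{M}^{sy}_3}
\newcommand{\Mc}{\mathcal{M}^{sy}_{3,comb}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\pr}{\mathfrak{pr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ta}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

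\title[The model for symmetric cubic polynomials]
{The pinched disk model for symmetric cubic polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blokh, Oversteegen, Selinger, Timorin and Vejandla proved that the
connectedness locus $\M$ of the family $z^3-3c^2z$ maps monotonically onto an
explicit pinched disk, and homeomorphically if $\M$ is locally connected. We
give a short proof of this theorem, based on counting fixed points and centers
of hyperbolic components.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Douady, Hubbard and Thurston \cite{DH,Dou,Th}, the Mandelbrot
set maps monotonically onto a \emph{pinched disk}, that is, onto the quotient
of the closed unit disk by a lamination. Local connectivity of the Mandelbrot
set would make this map a homeomorphism.

Blokh, Oversteegen, Selinger, Timorin and Vejandla established the same picture
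for the \emph{symmetric cubic polynomials} $p_c(z)=z^3-3c^2z$. In
\cite{paper1,paper2} they constructed, by purely combinatorial means, a
lamination $C_sCL$ and the corresponding pinched disk $\Mc$. In \cite{paper3}
they proved that the connectedness locus $\M$ admits a monotone continuous map
onto $\Mc$, which is a homeomorphism if $\M$ is locally connected. Their proof
uses the straightening theorem of Inou and Kiwi \cite{IK}, Ha\"{\i}ssinsky's
deformation of parabolic polynomials \cite{Hai}, Poirier's classification of
postcritically finite polynomials \cite{Poi}, and the theory of finest locally
connected models \cite{BCO}. It treats two types of hyperbolic components
separately, and it describes the infinite gaps of $C_sCL$ by tuning.

Here we prove the same theorem (Theorem \ref{t:main}) without any of these
tools. Like \cite{paper3}, we start from the combinatorial properties of
$C_sCL$ obtained in \cite{paper1,paper2}. The other results that we quote are
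classical and are listed in Section \ref{s:prelim}. No result proved in
\cite{paper3} is assumed.

Pairs of parameter rays cut out of $\M$ a continuum $X_G$ for each infinite gap
$G$ of $C_sCL$. The main task is to show that $X_G$ is the closure of a single
hyperbolic component, and two counts accomplish it. First, if $G$ has period
$n$ and $c\in X_G$, then periodic rays cannot land at $3^n$ distinct repelling
fixed points of $p_c^n$. So $p_c^n$ has a non-repelling fixed point, and $X_G$
is a union of closures of hyperbolic components. Second, exactly $3^n$ gaps have
period dividing $n$, while the equation $p_c^n(c)=c$ for the centers has degree
$3^n$. So each gap receives exactly one component. We then map both $\M$ and
the unit disk to the product of the sets $X_G$. The two maps have the same
image, and this image is $\Mc$.

Several ideas come from the quadratic case. Lemma \ref{l:char} and Theorem
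\ref{t:wake} adapt Milnor's treatment of characteristic arcs and wakes
\cite[Sections 2 and 3]{Mil00}. Global counts are used, in other ways, by
Schleicher \cite{Sch} and Milnor \cite{Mil00}. Goldberg and Milnor \cite{GM}
detect non-repelling fixed points by the absence of rational rays, and the
landing argument in Lemma \ref{l:motion}(1) is the standard one from
\cite{DH,GM}. Holomorphic dependence of rays on the parameter is used to study
their landing points in \cite{Rem}; compare Lemma \ref{l:motion}(2). Theorem
\ref{t:connect} is proved by the Douady--Hubbard method, as it is in
\cite{paper3}. References to the contents of \cite{paper1,paper2,paper3} follow
the arXiv versions.

\section{Notation and preliminaries}\label{s:prelim}

Let $\D$ be the open unit disk, and identify its boundary $\uc$ with $\R/\Z$.
The maps $\si(t)=3t$ and $\tau(t)=t+\frac12$ of $\uc$ commute. A plane
continuum is \emph{full} if its complement is connected; its boundary is then
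connected too. A continuous map is \emph{monotone} if its fibers are connected.

The polynomial $p_c(z)=z^3-3c^2z$ is odd, has critical points $\pm c$, and
satisfies $p_c(-2c)=p_c(c)=-2c^3$. Write $K_c$ for its filled Julia set, $g_c$
for its Green function, and $B_c$ for its B\"ottcher coordinate tangent to the
identity at infinity. As functions of $(c,z)$, the Green function is continuous
and the B\"ottcher coordinate is holomorphic. The \emph{connectedness locus} is
\[
\M=\{c: K_c \text{ is connected}\}=\{c: g_c(c)=0\}.
\]
The \emph{dynamical ray} $R_a(c)$ is the gradient line of $g_c$ coming from
infinity at angle $a$. It is \emph{broken} if it runs into an iterated preimage
of $\pm c$, and \emph{smooth} otherwise. We use the following classical facts.

\begin{theorem}\label{t:classic}
The following holds.
\begin{enumerate}
\item Each attracting or parabolic cycle of $p_c$ attracts a critical point
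\cite[Sections 8 and 10]{Mil06}.
\item Let $c\in\M$. Each periodic ray lands at a repelling or parabolic
periodic point. Each such point is the landing point of at least one periodic
ray, and all rays landing there have the same period \cite[Section 18]{Mil06}.
\item If a periodic ray $R_a(c_0)$ lands at a repelling point, then $R_a(c)$ is
smooth for all $c$ near $c_0$ \cite[Lemma B.1]{GM}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Carath\'eodory, see {\cite[Section 17]{Mil06}}]\label{t:cara}
Let $X\subset\C$ be a non-degenerate, full, locally connected continuum. A
conformal isomorphism $\Cbar\sm\cdisk\to\Cbar\sm X$ extends continuously to
$\uc$. The extension maps $\uc$ onto $\partial X$ and is constant on no arc.
\end{theorem}

Finally, projections, closures and components of semialgebraic sets are
semialgebraic, and compact semialgebraic sets are triangulable, hence locally
connected \cite[Chapters 2 and 9]{BCR}.

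\section{Symmetric cubic laminations}\label{s:lami}

\subsection{The comajor lamination}
The \emph{length} $|\ell|$ of a chord $\ell$ of $\uc$ is the distance between
its endpoints in $\R/\Z$. The maps $\si$ and $\tau$ act on chords through their
endpoints. Two distinct chords \emph{cross} if they meet in $\D$.

Call $\ell=\ol{\al\be}$ \emph{short} if $0<|\ell|\le\frac16$. We then order the
endpoints so that $I_\ell=(\al,\be)$ is the open arc of length $|\ell|$. A set
lies \emph{under} $\ell$ if it is contained in the convex hull of
$\ol{I_\ell}$. The \emph{majors} of $\ell$ are the chord from $\al+\frac13$ to
$\be-\frac13$ and the chord from $\al-\frac13$ to $\be+\frac13$. They have
image $\si(\ell)$ and lengths $\frac13\pm|\ell|$. Every chord whose length is
at least $\frac16$ and differs from $\frac13$ is a major of a short chord. Let
$S_\ell$ be the open strip of $\D$ between the majors of $\ell$.

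For $\ta\in\uc$, let $Q_\ta$ be the union of the chord with endpoints
$\ta\pm\frac13$ and its $\tau$-image, which has endpoints $\ta\pm\frac16$. As
$\ta$ runs over $I_\ell$, the first chord passes through $S_\ell$, and its
endpoints sweep out the two open circle arcs bounding $S_\ell$. Hence a
non-degenerate chord avoids $S_\ell\cup S_{\tau(\ell)}$ if and only if it avoids
$Q_\ta$ for every $\ta\in I_\ell$.

The \emph{leaves} of $C_sCL$ are the non-degenerate comajors of
$\tau$-symmetric $\si$-invariant laminations. We only need the following
description of them, which may serve as a definition.

\begin{lemma}[{\cite[Lemmas 5.8 and 5.9]{paper1}}]\label{l:legal}
The leaves of $C_sCL$ are the short chords $\ell$ such that
\begin{enumerate}
\item[(a)] the forward images of $\ell$ and $\tau(\ell)$ do not cross one
another, and
\item[(b)] the forward images of $\ell$ avoid $S_\ell\cup S_{\tau(\ell)}$.
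\end{enumerate}
\end{lemma}

A \emph{gap} is the closure of a component of $\D$ minus all leaves, and its
\emph{edges} are the leaves in its boundary. A gap is \emph{finite} or
\emph{infinite} according to the number of its points on $\uc$. An angle $\ta$
is \emph{co-periodic of period $n$} if $\ta$ is not periodic while $3\ta$ has
exact period $n$. Equivalently, one of $\ta\pm\frac13$ has exact period $n$.
Co-periodic angles are dense in $\uc$.

\begin{theorem}[{\cite[Section 6]{paper1}, \cite[Section 4]{paper2}}]
\label{t:ccl}
The following holds.
\begin{enumerate}
\item There is a closed equivalence relation $\sim_{sy}$ on $\uc$ whose classes
are finite and have pairwise disjoint convex hulls, such that the leaves of
$C_sCL$ are the edges of these hulls. The union of $\uc$ and all leaves is
closed.
\item Each co-periodic angle is joined by a leaf to another co-periodic angle
of the same period. These \emph{co-periodic leaves} are dense in $C_sCL$, and
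each of them is disjoint from all other leaves.
\item Any other leaf is either a limit of leaves from both sides, or an edge of
a finite gap and a limit of leaves from the other side.
\end{enumerate}
\end{theorem}

\begin{definition}[The model]
The space $\Mc$ is obtained from $\cdisk$ by collapsing the convex hull of each
$\sim_{sy}$-class to a point. The quotient map is denoted by $\pr$.
\end{definition}

\subsection{Itineraries}
For periodic angles $a$ and $b$, write $a\approx_\ta b$ if
$\si^k(\ol{ab})\cap Q_\ta=\varnothing$ for all $k\ge0$. This means that the
orbits of $a$ and $b$ avoid $Q_\ta$ and have the same \emph{itinerary} through
the three components of $\cdisk\sm Q_\ta$. For irrational $\ta$, it is an
equivalence relation on the set of all periodic angles.

\begin{lemma}\label{l:major}
Let $\ell=\ol{\al\be}$ be a short chord.
\begin{enumerate}
\item A major of $\ell$ avoids $Q_\ta$ if and only if
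$\ta\in I_\ell\cup\tau(I_\ell)$.
\item If $\ell$ is a co-periodic leaf, then $3\al\approx_\ta3\be$ if and only
if $\ta\in I_\ell\cup\tau(I_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rotate the circle so that $I_\ell=(-\eps,\eps)$, where
$\eps\le\frac1{12}$. The set $\uc\sm Q_\ta$ consists of two arcs of length
$\frac13$ centered at $\ta$ and $\tau(\ta)$, and two arcs of length $\frac16$
centered at $\ta\pm\frac14$. The shorter major has endpoints
$\frac12\pm(\frac16-\eps)$ and length in $[\frac16,\frac13)$. It avoids $Q_\ta$
exactly when both endpoints lie in one arc of length $\frac13$. The longer
major has endpoints $\pm(\frac13-\eps)$ and length greater than $\frac13$. It
avoids $Q_\ta$ exactly when it joins the two arcs of length $\frac16$. Either
condition says that $\ta$ or $\tau(\ta)$ belongs to $(-\eps,\eps)$.

(2) The ``if'' part is Lemma \ref{l:legal}(b). If $n$ is the period of $\ell$,
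then $\si^n(\ell)$ joins one of $\al\pm\frac13$ to one of $\be\pm\frac13$. By
Lemma \ref{l:legal}(b), it is neither of the chords $\ell\pm\frac13$. So it is
a major of $\ell$, and (1) gives the ``only if'' part.
\end{proof}

The next lemma shows that co-periodic leaves account for all coincidences of
itineraries.

\begin{lemma}\label{l:char}
Let $\ta$ be irrational, and let $a\approx_\ta b$ with $a\ne b$. Then $a$ and
$b$ have the same period, and there is a co-periodic leaf $\ell$ of this period
such that $\ta\in I_\ell$ and $a\approx_{\ta'}b$ for all $\ta'\in I_\ell$.
\end{lemma}

\begin{proof}
On the part of $\uc$ in any one component of $\cdisk\sm Q_\ta$, the map $\si$
is injective and preserves cyclic order. Hence it maps each
$\approx_\ta$-class onto a class, preserving cyclic order. It follows that the
angles of a class have the same period, so classes are finite. Moreover, if two
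chords, each with equivalent endpoints, cross, then they lie in one component
and their images cross as well. By induction, all four endpoints are
equivalent. Thus distinct classes have disjoint convex hulls.

Let $A$ be the class of $a$, and let $\Ec$ be the set of edges of the convex
hulls of all $\si^k(A)$ and $\tau\si^k(A)$. This is a finite family of
non-crossing chords, permuted by $\si$ and by $\tau$. Choose $L\in\Ec$ so that
$m=\si(L)$ is a shortest chord of $\Ec$. Then $|L|>\frac16$, since otherwise
$|m|=3|L|>|L|$. So $L$ is a major of a short chord $\ell$. The endpoints of
$\ell$ are co-periodic, with the same period as $a$. By Lemma \ref{l:major}(1),
after replacing $L$ with $\tau(L)$ if necessary, $\ta\in I_\ell$.

The open arc $\si(I_\ell)$ has length $|m|$ and is bounded by the endpoints of
$m$. A chord of $\Ec$ with an endpoint in this arc would cross $m$ or be shorter
than $m$. Hence no chord of $\Ec$ has an endpoint in $I_\ell$, in
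$I_\ell\pm\frac13$, or in the $\tau$-images of these arcs. In particular, no
chord of $\Ec$ crosses $\ell$ or $\tau(\ell)$. Also, as $\ta'$ moves through
$I_\ell$ starting from $\ta$, the set $Q_{\ta'}$ never meets an endpoint of a
chord of $\Ec$, so it stays disjoint from all these chords. Therefore
$a\approx_{\ta'}b$, and $\ell$ is a leaf by Lemma \ref{l:legal}.
\end{proof}

\subsection{Infinite gaps}

\begin{lemma}\label{l:gaps}
The edges of an infinite gap $G$ are co-periodic and pairwise disjoint, and
their union is dense in $\partial G$. The infinite gaps are the gap $G_{main}$
containing the center of $\D$ and, for each co-periodic leaf $\ell$, one gap
$G_\ell$ that lies under $\ell$ and has $\ell$ as an edge.
\end{lemma}

\begin{proof}
The edges of $G$ are co-periodic and disjoint by Theorem \ref{t:ccl}. Since
endpoints of leaves are dense in $\uc$, the set $G\cap\uc$ contains no arc, so
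the edges are dense in $\partial G$. Conversely, a gap with a co-periodic edge
is infinite, because adjacent edges of a polygon meet.

The co-periodic angles of period $1$ are $\frac16,\frac13,\frac23,\frac56$.
Since leaves are short, $\ol{\frac16\frac13}$ is a leaf. It has the largest
possible length, so it is an edge of the gap containing the center. Thus
$G_{main}$ is infinite. Every other gap lies under exactly one of its edges.

It remains to show that a co-periodic leaf $\ell=\ol{\al\be}$ is not a limit of
other leaves lying under it. If $n$ is its period, then $\si^n(\al)=\al+e$ with
$e=\pm\frac13$. Suppose that $\ell'$ is a leaf with
$I_{\ell'}=(\al+\delta,\be-\delta')$, where $\delta,\delta'>0$ are small. Then
$\ta=\al+3^n\delta$ belongs to $I_{\ell'}$, and the non-degenerate chord
$\si^n(\ell')$ has the endpoint $\ta+e\in Q_\ta$. This contradicts Lemma
\ref{l:legal}(b).
\end{proof}

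Define the \emph{period} of $G_\ell$ to be that of $\ell$, and the period of
$G_{main}$ to be $1$.

\begin{corollary}\label{c:count}
Exactly $3^n$ infinite gaps have period dividing $n$.
\end{corollary}

\begin{proof}
Each of the $3^n-1$ fixed points of $\si^n$ has two non-periodic
$\si$-preimages. These preimages are paired by $3^n-1$ leaves. The remaining
gap is $G_{main}$.
\end{proof}

\section{Connectedness of $\M$}

Let $c\notin\M$. Then $B_c$ is univalent on $\{g_c>g_c(c)\}$. The point $-2c$
is a non-critical boundary point of this domain, and the equation
$B_c^3=B_c\circ p_c$ extends $B_c$ to a neighborhood of it. So
$\Psi(c)=B_c(-2c)$ is an odd holomorphic function on $\C\sm\M$, and
$\log|\Psi(c)|=g_c(c)$.

\begin{theorem}\label{t:connect}
The set $\M$ is a full continuum, and $\Psi$ is a conformal isomorphism from
$\C\sm\M$ onto $\C\sm\cdisk$.
\end{theorem}

\begin{proof}
If $|z|\ge2|c|\ge4$, then $4|z|\le\frac14|z|^3\le|p_c(z)|\le2|z|^3$. Applying
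this to the orbit of $-2c$ gives $g_c(c)=\log|c|+O(1)$ as $c\to\infty$. So $\M$
is compact and $\Psi$ has a simple pole at infinity. By continuity of $g_c(c)$,
we have $|\Psi(c)|\to1$ as $c\to\M$. Hence $\Psi$ maps each component of
$\Cbar\sm\M$ properly onto $\Cbar\sm\cdisk$. Since $\infty$ has a single simple
preimage, there is one component and the degree is one.
\end{proof}

The \emph{parameter ray} $\Rc_\ta$ is the $\Psi$-preimage of
$\{re^{2\pi i\ta}:r>1\}$. Note that $\Rc_{\tau(\ta)}=-\Rc_\ta$.

\begin{lemma}\label{l:shift}
Let $c\in\Rc_\ta$. All cycles of $p_c$ are repelling, and all smooth rays land.
The ray $R_a(c)$ is smooth if and only if the orbit of $a$ avoids $Q_\ta$.
Smooth periodic rays $R_a(c)$ and $R_b(c)$ land together if and only if
$a\approx_\ta b$.
\end{lemma}

\begin{proof}
Pull back the part of the ray of angle $3\ta$ between $\infty$ and $p_c(c)$.
The ray of angle $\ta$ arrives at $-2c$, so the rays of angles $\ta\pm\frac13$
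arrive at $c$. By symmetry, those of angles $\ta\pm\frac16$ arrive at $-c$. No
other ray reaches these simple critical points, which gives the smoothness
criterion.

The Jordan domain $D=\{g_c<3g_c(c)\}$ contains no critical values. Hence
$p_c^{-1}(D)=\{g_c<g_c(c)\}$ consists of three disks, relatively compact in $D$
and mapped conformally onto $D$. By the Schwarz lemma, all cycles are
repelling, and a point of $K_c$ is determined by its itinerary through the
three disks. So $K_c$ is totally disconnected, and smooth rays land.

The four rays above, together with $\pm c$, divide the plane into three regions
and are disjoint from the disks. Each region meets $\{g_c<g_c(c)\}$ near a
critical point, so it contains exactly one disk. A smooth ray stays in the
region corresponding to the component of $\cdisk\sm Q_\ta$ that contains its
angle. Thus the landing point has the same itinerary as the angle.
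\end{proof}

\section{Parabolic parameters and wakes}

For $|\la|\le1$, let $Z_n(\la)$ be the set of all $c$ such that $p_c^n$ has a
fixed point of multiplier $\la$. A parameter $c$ is \emph{parabolic} if $p_c$
has a parabolic cycle.

\begin{lemma}\label{l:finite}
Each $Z_n(\la)$ is a finite subset of $\M$. In particular, there are only
countably many parabolic parameters. If $\la_k\to\la$ in $\cdisk$, then every
point of $Z_n(\la)$ is a limit of points $c_k\in Z_n(\la_k)$.
\end{lemma}

\begin{proof}
The product of $\la-(p_c^n)'(z)$ over all roots $z$ of the monic polynomial
$p_c^n(z)-z$ is a polynomial in $c$ and $\la$. For fixed $\la\in\cdisk$, its
zero set is $Z_n(\la)$. This set lies in $\M$ by Lemma \ref{l:shift}, so it is
finite. The last claim is Hurwitz's theorem.
\end{proof}

Let $a$ be an angle of period $n$, and let $E_a$ be the set of all $c$ for
which $R_a(c)$ is broken. By Lemma \ref{l:shift}, the set $E_a=-E_a$ is a
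finite union of parameter rays whose angles are co-periodic of period $n$.
Also, $\Rc_\ta\subset E_{3\ta}$ for every co-periodic $\ta$. For $c\notin E_a$,
the ray $R_a(c)$ lands at a repelling or parabolic fixed point of $p_c^n$,
which we denote by $z_a(c)$.

\begin{lemma}\label{l:motion}
Let $a$ and $b$ be periodic angles.
\begin{enumerate}
\item Each parameter ray in $E_a$ lands at a parameter $r$ such that $z_a(r)$
is parabolic.
\item On $\C\sm\ol{E_a}$, the point $z_a(c)$ is repelling and depends
holomorphically on $c$.
\item In a domain disjoint from $\ol{E_a}\cup\ol{E_b}$, the equality $z_a=z_b$
holds everywhere or nowhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r\in\M$ be an accumulation point of the ray. By Theorem
\ref{t:classic}(3), the point $z_a(r)$ is not repelling, so it is parabolic.
The accumulation set is connected and countable, hence a point.

(2) For $t>0$, the point of $R_a(c)$ at which $g_c=t$ is a holomorphic function
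of $c\in\C\sm\ol{E_a}$. Indeed, locally in $c$ it is obtained from
$B_c^{-1}(\exp(3^k(t+2\pi ia)))$, with $k$ large, by pulling back along smooth
rays. For $t\le1$, these functions are locally uniformly bounded, and they
converge pointwise to $z_a$ as $t\to0$. By Montel's theorem, $z_a$ is
holomorphic. So is the multiplier $(p_c^n)'(z_a(c))$, whose modulus is at least
$1$. If the modulus were $1$ at some point, the multiplier would be constant
near that point, contrary to Lemma \ref{l:finite}.

(3) The set $\{z_a=z_b\}$ is closed in the domain. It is open because a
repelling periodic point has a unique local continuation.
\end{proof}

\begin{theorem}\label{t:wake}
If $\ell=\ol{\al\be}$ is a co-periodic leaf, then $\Rc_\al$ and $\Rc_\be$ land
at a common point $r_\ell$, called the \emph{root} of $\ell$. The roots are
exactly the parabolic parameters, and each of them is the root of only finitely
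many leaves.
\end{theorem}

\begin{proof}
Put $a=3\al$, $b=3\be$ and $E=\ol{E_a}\cup\ol{E_b}$. Let $\Sigma$ be the union
of the rays $\Rc_\ta$ with $\ta\in I_\ell$. By Lemmas \ref{l:major}(2) and
\ref{l:shift}, for $c\notin\M$ the rays $R_a(c)$ and $R_b(c)$ are smooth and
land together exactly when $c\in\Sigma\cup(-\Sigma)$. Let $\Omega$ be the
component of $\C\sm E$ containing $\Sigma$. By Lemma \ref{l:motion}(3), we have
$z_a=z_b$ on $\Omega$. Hence $\Omega\sm\M\subset\Sigma\cup(-\Sigma)$, and
$0\notin\Omega$ because $p_0(z)=z^3$.

The domain $\Omega$ is simply connected, since $E\cup\{\infty\}$ is connected.
If $\Omega=-\Omega$, then a path from $c$ to $-c$ in $\Omega$, followed by its
negative, is a loop in $\Omega$ with odd winding number about $0$. This is
impossible. So $\Omega$ and $-\Omega$ are distinct components of $\C\sm E$, and
$\Omega\sm\M=\Sigma$. Consequently, $\partial\Omega$ lies in the union of
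$\Rc_\al$, $\Rc_\be$ and the finite set $E\cap\M$. If the two rays had different
landing points, their closures in $\Cbar$ would form a simple arc. A simple arc
and a finite set cannot separate $\Omega$ from $-\Omega$. So the rays land
together.

Roots are parabolic by Lemma \ref{l:motion}(1). Conversely, if $c$ is
parabolic, then $z_a(c)$ is parabolic for some periodic angle $a$, by Theorem
\ref{t:classic}(2). Lemma \ref{l:motion}(2) gives $c\in\ol{E_a}\cap\M$, so $c$
is a root. Finally, if $c=r_\ell$, then by Lemma \ref{l:motion}(1) a ray with
the same period as $\ell$ lands at a parabolic point of $p_c$. By Theorem
\ref{t:classic}, this leaves at most two possible periods, hence finitely many
leaves.
\end{proof}

The set $\Rc_\al\cup\{r_\ell\}\cup\Rc_\be$ is the \emph{cut} of $\ell$. Call
the two components of $\uc\sm\ell$ the \emph{sides} of $\ell$. The \emph{wake}
$W(J)$ of a side $J$ is the complementary domain of the cut that contains the
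rays $\Rc_\ta$ with $\ta\in J$. Thus each cut bounds two wakes.

\emph{Disjoint sides have disjoint wakes.} Indeed, let $J$ and $J'$ be disjoint
sides of distinct leaves. The rays bounding $W(J')$ lie outside $W(J)$, and
hence so does their landing point. The connected set $W(J)$ therefore lies in
one of the two wakes bounded by these rays, and the angles show that it is not
$W(J')$. Passing to the opposite side, we also see that $J\subset J'$ implies
$W(J)\subset W(J')$.

\begin{lemma}\label{l:inter}
Let $X$ be a non-empty intersection of $\M$ with a family of closures of wakes.
Then $X$ is a full continuum, and $\partial X=X\cap\partial\M$.
\end{lemma}

\begin{proof}
Let $C\subset\M$ be a continuum and $W$ a wake. Since $\partial W$ meets $\M$
only at the root, $C\cap\ol W$ is either empty or a retract of $C$: send
$C\sm\ol W$ to the root. By induction, $X$ is a decreasing intersection of
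continua, hence a continuum. Its complement is the union of $\C\sm\M$ and some
wakes, so it is connected. A component of the interior of $\M$ meets no cut, so
it is contained in $X$ or disjoint from $X$. This gives the last claim.
\end{proof}

\section{Hyperbolic components of $\M$}

Let $G$ be an infinite gap. Each co-periodic leaf has exactly one side disjoint
from $G$. Define $X_G$ as $\M$ minus the wakes of all these sides.

For an edge $\ell$ of $G$, write $W_{G,\ell}$ for the wake of the side of
$\ell$ disjoint from $G$. These wakes are pairwise disjoint, and every wake
removed in the definition of $X_G$ lies in one of them. Thus
\[
X_G=\M\sm\bigcup_\ell W_{G,\ell}
\qquad\text{and}\qquad
X_G\cap\ol{W_{G,\ell}}=\{r_\ell\}.
\]
The closed part of $\cdisk$ that $\ell$ cuts off from $G$ is called the
\emph{cap} of $G$ at $\ell$.

\begin{lemma}\label{l:X}
The set $X_G$ is a non-degenerate full continuum. The parabolic parameters in
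$X_G$ are the roots of the edges of $G$. If an infinite gap $G'$ lies in the
cap of $G$ at $\ell$, then $X_{G'}\subset\ol{W_{G,\ell}}$. In particular, sets
$X_G$ of different gaps can only meet at parabolic parameters.
\end{lemma}

\begin{proof}
The gap $G$ has infinitely many edges, and by Theorem \ref{t:wake} they have
infinitely many roots. So the first claim follows from Lemma \ref{l:inter}. Any
root lies on the boundary of a removed wake, hence in some $\ol{W_{G,\ell}}$;
this gives the second claim. For the third, the wake $\C\sm\ol{W_{G,\ell}}$ is
among those removed in the definition of $X_{G'}$.
\end{proof}

The next lemma is the first of the two counts.

\begin{lemma}\label{l:deficit}
If $G$ has period $n$ and $c\in X_G$, then $p_c^n$ has a non-repelling fixed
point.
\end{lemma}

\begin{proof}
The conclusion is a closed condition on $c$, and the complement of a countable
set is dense in a non-degenerate continuum. So we may assume that $c$ is not
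parabolic, and hence lies on no cut.

Suppose that all fixed points of $p_c^n$ are repelling. Then there are $3^n$ of
them. Let $A$ be the set of periodic angles whose rays land at these points. By
Theorem \ref{t:classic}(2), the set $A$ is finite, contains all angles fixed by
$\si^n$, and provides a ray for each of the $3^n$ points. Let $N\ge n$ bound
the periods of the angles in $A$.

Remove from $\C$ the cuts of all co-periodic leaves of period at most $N$, and
let $\Omega$ be the component containing $c$. It is not contained in $\M$, since
otherwise it would be a bounded domain with finite boundary. So $\Omega$
contains a ray $\Rc_\ta$ with $\ta$ irrational. By Lemmas \ref{l:motion}(3) and
\ref{l:shift},
\begin{equation}\label{e:classes}
\begin{gathered}
\text{$\approx_\ta$ divides $A$ into exactly $3^n$ classes,}\\
\text{and $a\approx_\ta\si^n(a)$ for all $a\in A$.}
\end{gathered}
\end{equation}
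Since $c\in X_G$, a co-periodic leaf $\ell'$ of period at most $N$ satisfies
$\ta\in I_{\ell'}$ if and only if $G$ lies under $\ell'$.

Let $G=G_{main}$, so that $n=1$. Then $G$ lies under no leaf, and by Lemma
\ref{l:char} all classes in $A$ are single angles. By \eqref{e:classes}, the
map $\si$ has three fixed points. But it has only two.

Now let $G=G_\ell$, where $\ell=\ol{\al\be}$. Choose an irrational angle
$\ta'\notin I_\ell\cup\tau(I_\ell)$ very close to $\al$. Among the arcs
$I_{\ell'}$ of co-periodic leaves of period at most $N$, those containing
$\ta'$ are then exactly those containing $\ta$, with the exception of $I_\ell$.
Lemma \ref{l:char} shows that, on the set $A$,
\begin{itemize}
\item $a\approx_{\ta'}b$ implies $a\approx_\ta b$;
\item $a\approx_\ta b$ implies $a\approx_{\ta'}b$, unless $a$ has period $n$.
\end{itemize}
By Lemma \ref{l:major}(2), the angles $3\al,3\be\in A$ are equivalent for $\ta$
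but not for $\ta'$. With the first implication, this shows that
$\approx_{\ta'}$ divides $A$ into more than $3^n$ classes. On the other hand,
$a\approx_{\ta'}\si^n(a)$ for all $a\in A$: this is trivial if $a$ has period
$n$, and follows from \eqref{e:classes} and the second implication otherwise.
So the itinerary of each class repeats after $n$ steps. There are only $3^n$
such itineraries, a contradiction.
\end{proof}

Put $\Ac_n=\bigcup_{|\la|<1}Z_n(\la)$. This is an open semialgebraic subset of
$\M$, so it meets no cut. Its components are the \emph{hyperbolic components}
of period dividing $n$. By Lemma \ref{l:finite}, its closure is
$\bigcup_{|\la|\le1}Z_n(\la)$. We come to the second count.

\begin{theorem}\label{t:count}
The closures of the components of $\Ac_n$ are exactly the sets $X_G$, where $G$
runs over the infinite gaps of period dividing $n$.
\end{theorem}

\begin{proof}
Let $c\in\Ac_n$. By Theorem \ref{t:classic}(1) and symmetry, $p_c$ has either
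one attracting cycle or two that are interchanged by $z\mapsto-z$. So all
attracting fixed points of $p_c^n$ have the same multiplier $\rho(c)$, which is
holomorphic in $c$. Let $\Hc$ be a component of $\Ac_n$. As $c$ tends to
$\partial\Hc$, we have $|\rho(c)|\to1$, since otherwise a point of
$\partial\Hc$ would belong to $\Ac_n$. Thus $\rho:\Hc\to\D$ is proper, so it
has a zero. At this zero $p_c^n(c)=c$. As $p_c^n(c)-c$ is a polynomial of
degree $3^n$ in $c$, the set $\Ac_n$ has at most $3^n$ components.

Let the period of $G$ divide $n$. By Lemma \ref{l:deficit}, each non-parabolic
$c\in X_G$ lies in the closure of a component $\Hc$ of $\Ac_n$. The connected
set $\Hc\cup\{c\}$ meets no cut, so $\Hc\subset X_G$. Since such $c$ are dense
in $X_G$, the set $X_G$ is the union of the closures of one or more components
of $\Ac_n$. By Lemma \ref{l:X}, different gaps use different components. By
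Corollary \ref{c:count}, there are $3^n$ gaps. Hence each gap uses exactly one
component, and all components are used.
\end{proof}

\begin{theorem}\label{t:disk}
For every infinite gap $G$, the set $X_G$ is a closed Jordan disk. There is a
continuous surjection $h_G:G\to X_G$ that sends each edge to its root, has no
non-degenerate fibers other than the edges, and maps interior onto interior.
\end{theorem}

\begin{proof}
Let $n$ be the period of $G$, and write $X_G=\ol\Hc$ as in Theorem
\ref{t:count}. This full continuum is semialgebraic, hence locally connected,
so Theorem \ref{t:cara} applies. Suppose that two points of $\uc$ have the same
image $x\in\partial X_G$. The images of the corresponding radial lines,
together with $x$, divide $\C$ into two domains. Both domains meet $\ol\Hc$,
since the boundary map is constant on no arc. So both meet $\Hc$. This is
impossible, as $\Hc$ is connected and avoids their common boundary. Hence
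$\partial X_G$ is a Jordan curve. It contains the roots of the edges of $G$,
and these roots have the following three properties.

\emph{They are dense in $\partial X_G$.} Let $c\in\partial X_G$ be
non-parabolic. By Lemma \ref{l:inter}, we have $c\in\partial\M$, so
$c\in\ol{\Ac_n}\sm\Ac_n$. Thus $c\in Z_n(\la)$ with $|\la|=1$. Approximate
$\la$ by roots of unity. Lemma \ref{l:finite} gives parabolic parameters
$c_k\in\ol{\Ac_n}$ converging to $c$. By Theorem \ref{t:count} and Lemma
\ref{l:X}, the set $\ol{\Ac_n}$ is a finite union of compact sets $X_{G'}$, of
which only $X_G$ contains $c$. So for large $k$ the parameter $c_k$ lies in
$X_G$, and is the root of an edge of $G$.

\emph{They are distinct.} Suppose that two edges have the same root $r$. One
ray from each of the two cuts, together with $r$, divides $\C$ into two
domains. By Lemma \ref{l:gaps}, each arc of $\partial G$ between the two edges
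contains infinitely many edges, and only finitely many of these have root $r$.
So both domains meet $X_G$. Then $r$ disconnects a closed disk, which is
absurd.

\emph{They have the same cyclic order as the edges,} because they are joined to
infinity by disjoint parameter rays outside $X_G$.

Since the edges are dense in $\partial G$, these properties show that
$\ell\mapsto r_\ell$ extends to a monotone map $\partial G\to\partial X_G$ of
degree one whose non-degenerate fibers are the edges. Identify both $G$ and
$X_G$ with $\cdisk$, and lift this map to a non-decreasing function
$u:\R\to\R$. For $s<1$, the function $(1-s)t+su(t)$ is strictly increasing in
$t$. Hence
\[
h_G(se^{2\pi it})=s\,e^{2\pi i((1-s)t+su(t))},\qquad 0\le s\le1,
\]
has the required properties.
\end{proof}

\section{The structure of $\M$}

For each infinite gap $G$, define maps
\[
\phi_G:\M\to X_G\qquad\text{and}\qquad\xi_G:\cdisk\to X_G
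\]
as follows. The map $\phi_G$ is the identity on $X_G$ and sends
$\M\cap\ol{W_{G,\ell}}$ to $r_\ell$ for each edge $\ell$. The map $\xi_G$
equals $h_G$ on $G$ and sends the cap at $\ell$ to $r_\ell$. By Theorem
\ref{t:disk}, the sets $\M\cap\ol{W_{G,\ell}}$ and the caps are fibers of these
maps, and all other fibers are points. The maps are locally constant outside
$X_G$ and $G$, respectively.

\begin{lemma}\label{l:cont}
The maps $\phi_G$ and $\xi_G$ are continuous.
\end{lemma}

\begin{proof}
The map $\xi_G$ is the nearest point projection onto the convex set $G$
followed by $h_G$. If $\phi_G$ is not continuous, then there are
$c_k\to c\in X_G$ with $\phi_G(c_k)\to x\ne c$. For large $k$, we have
$c_k\in W_{G,\ell_k}$ for some edges $\ell_k$, and $r_{\ell_k}\to x$. So both
$c$ and $x$ lie on $\partial X_G$. Choose two roots that separate $c$ from $x$
in $\partial X_G$. Join them by an arc through the interior of $X_G$, and
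continue this arc to infinity along one ray of each of the two corresponding
cuts. The resulting curve separates $c$ from $x$ in $\C$. For large $k$, the
connected set $W_{G,\ell_k}\cup\{r_{\ell_k}\}$ avoids the curve and lies on the
same side of it as $x$. This contradicts $c_k\to c$.
\end{proof}

Taking all infinite gaps at once, we obtain continuous maps
\[
\Phi=(\phi_G):\M\to\prod_G X_G,\qquad \Xi=(\xi_G):\cdisk\to\prod_G X_G .
\]

\begin{lemma}\label{l:image}
We have $\Phi\circ h_G=\Xi$ on each infinite gap $G$, and
$\Phi(\M)=\Xi(\cdisk)$. The maps $\Xi$ and $\pr$ have the same fibers.
\end{lemma}

\begin{proof}
Let $z\in G$. Clearly, $\phi_G(h_G(z))=\xi_G(z)$. If $G'\ne G$, then $G$ lies
in the cap of $G'$ at some edge $\ell$, and Lemma \ref{l:X} gives
$\phi_{G'}(h_G(z))=r_\ell=\xi_{G'}(z)$. This proves the first claim, and with
it the equality $\Phi(\bigcup X_G)=\Xi(\bigcup G)$.

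Take finitely many infinite gaps $G_1,\dots,G_k$. The map
$(\phi_{G_1},\dots,\phi_{G_k})$ is locally constant outside
$X_{G_1}\cup\dots\cup X_{G_k}$. A fiber disjoint from this union would be open
and closed in the connected set $\M$. So the map takes each of its values on
the union. By the definition of the product topology, $\Phi(\bigcup X_G)$ is
dense in $\Phi(\M)$. In the same way, $\Xi(\bigcup G)$ is dense in
$\Xi(\cdisk)$. Both images are compact, so they coincide.

The convex hull of a $\sim_{sy}$-class avoids the interior of each infinite gap
$G$, so it is a point or lies in one cap of $G$. Hence $\Xi$ is constant on it.
Conversely, let $\Xi(z)=\Xi(z')$ with $z\ne z'$. For every infinite gap, $z$
and $z'$ lie in one cap. So the open segment between them avoids the interiors
of all infinite gaps. It cannot intersect a co-periodic leaf $\ell$
transversally, as it would then enter the interior of $G_\ell$. By density of
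these leaves, it intersects no leaf transversally. Thus it lies in a leaf or in
the interior of a gap, and that gap is finite. In both cases $\pr(z)=\pr(z')$.
\end{proof}

\begin{theorem}\label{t:main}
There is a monotone continuous surjection $\pi:\M\to\Mc$. It restricts to a
monotone map of $\partial\M$ onto $\pr(\uc)=\uc/{\sim_{sy}}$. If $\M$ is
locally connected, then $\pi$ is a homeomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{l:image}, we have $\Xi=\iota\circ\pr$, where
$\iota:\Mc\to\Phi(\M)$ is a continuous bijection from a compact space to a
Hausdorff space, hence a homeomorphism. Set $\pi=\iota^{-1}\circ\Phi$. This map
is continuous and onto, and $\pi\circ h_G=\pr$ on each infinite gap $G$. In
particular,
\begin{equation}\label{e:roots}
\pi(r_\ell)=\pr(\ell)\quad\text{for every co-periodic leaf }\ell.
\end{equation}
A fiber $F$ of $\pi$ is an intersection of fibers of the maps $\phi_G$. So
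either $F$ is a point, or Lemma \ref{l:inter} applies, and $F$ is a full
continuum with $\partial F=F\cap\partial\M$. Hence both $\pi$ and its
restriction to $\partial\M$ are monotone.

A point of $\Mc\sm\pr(\uc)$ has the form $\pr(z)$, where $z$ is interior to an
infinite gap $G$. Its only $\pi$-preimage is $h_G(z)$, which is interior to
$\M$. So $\pi(\partial\M)\subset\pr(\uc)$. Equality follows from
\eqref{e:roots} and the density of co-periodic angles.

Finally, let $\M$ be locally connected. By Theorem \ref{t:cara}, the map
$\Psi^{-1}$ has a continuous boundary extension $\gamma$, which maps $\uc$ onto
$\partial\M$. By \eqref{e:roots}, the equality $\pi\circ\gamma=\pr$ holds at
all co-periodic angles, hence on all of $\uc$. Since $\sim_{sy}$-classes are
finite, $F\cap\partial\M$ is finite for every fiber $F$. A non-degenerate plane
continuum has infinite boundary, so every fiber is a point. Thus $\pi$ is a
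continuous bijection between compact Hausdorff spaces, hence a homeomorphism.
\end{proof}

\end{document}
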